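\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bs}{\backslash}
\newcommand{\Shv}{\on{Shv}}
\newcommand{\PsId}{\on{Ps-Id}}
\newcommand{\Se}{\on{Se}}
\newcommand{\Av}{\on{Av}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\tr}{\on{tr}}
\newcommand{\sing}{\on{sing}}
\newcommand{\ren}{{*,\mathrm{ren}}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
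\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}

\begin{document}
\title{Drinfeld-Gaitsgory functor and Radon transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a flag manifold of a real or complex reductive group, and let $H$ be a reductive subgroup with finitely many orbits on $X$. We show that the Drinfeld-Gaitsgory functor of $H\bs X$ is, up to a shift and an orientation sheaf, the long intertwining functor composed with the Cartan involution. For symmetric subgroups this recovers Chen's formula in terms of Matsuki functors. We deduce that the square of the functor is a shift of the full twist, and we prove the second adjointness conjecture of Chen, Gaitsgory and Yom Din over $\bC$. The formula extends to a class of non-reductive subgroups, but we show that it does not extend to all spherical subgroups.
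\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
The Drinfeld-Gaitsgory functor $\PsId_\cY$ of a stack $\cY$ is the endofunctor of $\Shv(\cY)$ whose kernel is the $!$-direct image of the constant sheaf under the diagonal \cite{G}. When $\cY$ has finitely many points, it is inverse to the Serre functor $\Se_\cY$ \cite[Theorem 2.1.5]{GY}.

Suppose that $X$ is the flag manifold of a complex reductive group. For a maximal unipotent subgroup $N$, the functor $\PsId_{N\bs X}$ is a product of two long intertwining functors \cite{BBM,CGY}. For a connected symmetric subgroup $K$ with associated real form $G_\bR$, Chen \cite[Theorem 1.1]{C} proved that
\begin{equation}\label{chen}
\PsId_{K\bs X}\simeq\Upsilon_!^{G_\bR\to K}\circ\Upsilon_!^{K\to G_\bR}[-d_X+d_{K_\bR}].
\end{equation}
Here the $\Upsilon_!$ are the Matsuki functors of \cite{MUV}, and $d$ denotes real dimension. The proof needs a Matsuki datum, that is, a second group whose orbits are transversal to the $K$-orbits and are matched with them by a Morse flow. The later developments of Matsuki duality in \cite{IY,CN,CYi} also concern symmetric pairs. In this paper we compute $\PsId_{H\bs X}$ for every reductive subgroup $H$ with finitely many orbits. No second group is needed.

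Let $G$ be a linear real reductive group (for instance a complex one) with Cartan involution $\theta$. Let $X=G/P$ be any flag manifold of $G$, and put $X^-=G/\theta(P)$. Pulling back and pushing forward along the open orbit in $X\times X^-$ gives the long intertwining functors, or Radon transforms,
\[I_!,I_*:\Shv(H\bs X)\to\Shv(H\bs X^-).\]
We normalize them so that they fix the constant sheaf. The involution $\theta$ induces a real analytic isomorphism $c:X\to X^-$.

A reductive subgroup $H$ is $\theta$-stable for a suitable choice of $\theta$ \cite{Mo1}. Then $H_c=H^\theta$ is a maximal compact subgroup of $H$. Let $\ell$ be the local system on $H\bs X$ whose pullback to $H_c\bs X$ is the orientation sheaf. It is trivial if $H$ is connected and $X$ is orientable.

\begin{thm}[Theorem \ref{main}]\label{intro main}
Let $H\subset G$ be a $\theta$-stable subgroup with finitely many orbits on $X$. For every twisting $\lambda$ there are canonical isomorphisms of endofunctors of $\Shv(H\bs X)_\lambda$:
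\[\PsId_{H\bs X}\simeq\ell\otimes c^*I_![-d_X+d_{H_c}],\qquad
\Se_{H\bs X}\simeq\ell\otimes c^*I_*[d_X-d_{H_c}].\]
\end{thm}

The theorem applies to all reductive spherical subgroups, real or complex. Examples that are not symmetric include $\on{SL}_2\subset\on{SL}_2^3$, $\on{GL}_n\subset\on{GL}_n\times\on{GL}_{n+1}$ and $G_2\subset\on{SO}_7$. For a symmetric subgroup, $c^*I_!$ is the product of the two Matsuki functors (Proposition \ref{matsuki}), so \eqref{chen} is a special case.

\begin{corollary}[Corollary \ref{square}]
Let $X$ be the full flag manifold of a connected complex reductive group, and let $H$ be a reductive spherical subgroup. Let $T_{w_0}=I_![-\dim_\bC X]$ be the long intertwining functor in its usual normalization. Then
\[\PsId_{H\bs X}^2\simeq T_{w_0}^2[-2\dim_\bC(H\bs X)].\]
\end{corollary}

\begin{remark}
For complex symmetric pairs, a formula involving $c$ is suggested by two earlier results. One is the relation between $\PsId$ and contragredient duality in \cite{GY}. The other is the real analytic description of that duality by Barlet and Kashiwara \cite{BK}; see also \cite[Remark 1.3]{C}. They motivated Theorem \ref{intro main}, but its proof uses neither.
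\end{remark}

\begin{remark}
Kuo and Li \cite{KL} describe Serre functors microlocally, using a \emph{small} push-off of the singular support. Our proof shows that here one can push off along the whole symmetric space of $G$. The point is that the distance to the symmetric space of $H$ has no characteristic points (Lemma \ref{key}). This rests on a convexity argument of the kind used in \cite{KN,RS}.
\end{remark}

\subsection{Second adjointness for $(\fg,K)$-modules}
Let $G$ be a connected complex reductive group with full flag manifold $X$, and let $K=G^\sigma$ be a symmetric subgroup. Let $Q=MN$ be a minimal $\sigma$-split parabolic subgroup, with $\sigma(Q)=MN^-$, and put $M_K=M\cap K$. Let $\epsilon$ be the sign character by which $M_K$ acts on $\det(\fk/\fm_K)$.

\begin{thm}[Section \ref{second}]\label{intro second}
There is a canonical isomorphism of functors $\Shv(M_KN\bs X)_\lambda\to\Shv(K\bs X)_\lambda$:
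\[\Av_*^{K/M_K}\circ\Av_!^{N^-}\simeq\Av_!^{K/M_K}\circ(-\otimes\epsilon)[-\dim_\bC N].\]
\end{thm}

This isomorphism is the ``2nd adjointness'' conjecture of \cite{CGY}, in the form given in the introduction of \cite{GY}, over $\bC$ (see Remark \ref{modules}). It says that principal series induction $\Av_*^{K/M_K}$ is, up to twist and shift, \emph{left} adjoint to the Casselman-Jacquet functor. As explained in \cite{GY}, a counterpart for abelian categories is due to Casselman, Mili\v{c}i\'c and Hecht-Schmid. We are not aware of an earlier proof of the conjecture.

\subsection{The range of the formula}
For an arbitrary subgroup $H$, the functor $c^*I_!$ takes values in $\theta(H)$-equivariant sheaves. The natural general statement is therefore
\begin{equation}\label{general}
\PsId_{H\bs X}\simeq\ell\otimes\Upsilon_!^{\theta(H)\to H}\circ c^*I_![-d_X+d_{H_c}].
\end{equation}
Theorem \ref{main} proves it for the subgroups that we call \emph{adapted}. These include reductive subgroups, their parabolic subgroups, and parabolic inductions of these. If there are infinitely many orbits, the formula still holds on sheaves whose singular support lies over the null cone of $H$.

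One would like \eqref{general} to hold for all spherical subgroups. This is false: Proposition \ref{counter} gives a spherical subgroup of $\on{PGL}_2(\bC)^3$ for which it fails for every $\theta$. Moreover, the formula for the Serre functor holds on the whole category only if there are finitely many orbits (Proposition \ref{infinite}).

\subsection{Further directions}
We do not have a formula for the remaining spherical subgroups. We also treat only flag manifolds, whereas \cite[Theorem 6.1]{C} allows an abstract Matsuki datum on another manifold. Both examples of Matsuki data given there are covered by our results.

\section{Constructible sheaves on a semi-algebraic stack}
\subsection{}
We use the formalism of \cite[Section 2]{C}, which follows \cite[Appendix C]{A1}. Our sets, groups and maps are semi-algebraic rather than semi-analytic, so that direct images under representable maps preserve constructibility. This does not change $\Shv(H\bs X)$ when there are finitely many orbits.

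``Constructible'' will mean bounded and constructible. For a quotient stack $H\bs V$, the category $\Shv(H\bs V)$ is compactly generated by $!$-direct images of constructible complexes on $V$, and Verdier duality $\bD$ preserves compact objects. It therefore suffices to construct isomorphisms between continuous functors on constructible objects. The singular support $\sing(F)$ is always computed on $V$.

\subsection{Averaging functors}
If $f$ is smooth and representable, then $f^!=f^*\otimes\omega_f$, and $f^*$ has the left adjoint $f_\sharp=f_!(-\otimes\omega_f)$. If $f$ is a fibration with contractible fibers, then $f_\sharp f^*\simeq\on{Id}\simeq f_*f^*$. For $f:U\bs X\to H\bs X$ we write $\Av_!^{H/U}=f_\sharp$ and $\Av_*^{H/U}=f_*$. For two groups $H,H'$ with a common maximal compact subgroup $U$, the functor $\Upsilon_?^{H'\to H}$ is restriction to $U$ followed by $\Av_?^{H/U}$.

\subsection{Renormalized direct image}
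The functor $f_\ren$ is the continuous functor that agrees with $f_*$ on compact objects. It is compatible with composition and equals $f_*$ for representable $f$. If $U$ and $X$ are compact, then for $p_2:(U\bs X)\times\cT\to\cT$ we have
\begin{equation}\label{ren}
(p_2)_\ren\simeq(p_2)_!
\end{equation}
(compare \cite[Lemma 5.3]{C}). Indeed, $p_2$ has proper diagonal, so there is a map $(p_2)_!\to(p_2)_*$. It is invertible on direct images from $X\times\cT$, and these generate.

\subsection{Twistings}
A twisting $\lambda$ is a gerbe on $G\bs X$ for the discrete group $\bC^\times$. This includes the twistings of \cite{MUV,C}. All our correspondences lie over $G\bs X$, so we omit $\lambda$ from the notation. Kernels carry the twisting $(-\lambda,\lambda)$.

\section{The Drinfeld-Gaitsgory functor}
Let $\cY=H\bs X$ with $X$ a compact manifold, and let $\Delta$ be the diagonal of $\cY$. By definition,
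\[\PsId_\cY(F)=(p_2)_\ren(\Delta_!\bC\otimes^!p_1^!F).\]
The Serre functor is the continuous functor such that $\Hom(E,\Se_\cY F)=\Hom(F,E)^*$ for all $E$ and all compact $F$. The next lemma is a version of \cite[Theorem 3.2.6]{CGY} and \cite[Lemma 5.2]{C}. We need it only for Theorem \ref{intro second}.

\begin{lemma}\label{transversal}
Let $U\subset H$ be compact and let $f:U\bs X\to\cY$ be the projection. Let $E\in\Shv(U\bs X)$ be constructible, and suppose that $\sing(E)$ meets the conormal bundles of the $H$-orbits only in the zero section. Then $\PsId_\cY(f_*E)\simeq f_\sharp(E\otimes\omega_{U\bs X}^{-1})$.
\end{lemma}
\begin{proof}
Put $\cQ=\Delta_!\bC$ and $\tilde f=f\times\on{id}$. Base change and the projection formula give
\[\cQ\otimes^!p_1^!f_*E\simeq\tilde f_*(\tilde f^!\cQ\otimes^!p_1^!E).\]
The singular supports of the two factors on the right meet only in the zero section. By \cite[Proposition 5.4.14]{KS}, their product is $\tilde f^!\cQ\otimes p_1^*(E\otimes\omega^{-1}_{U\bs X})$. By \eqref{ren}, applying $(p_2)_\ren$ gives $(p_2)_!\big(\cQ\otimes p_1^*f_\sharp(E\otimes\omega^{-1}_{U\bs X})\big)$, as required.
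\end{proof}

\section{Radon transform and Matsuki duality}
\subsection{}
From now on $G\subset\on{GL}_n(\bR)$ is a subgroup stable under the transpose $g\mapsto g^*$, and $\theta(g)=(g^*)^{-1}$. For a subgroup $H$ we put $H_c=H\cap\on{O}(n)$ and $H^-=\theta(H)$. Let $\fs\subset\fg$ be the space of symmetric matrices, and let $S=\exp\fs$ be the set of positive definite elements of $G$.

For $A\in\fs$, the subscript $A>0$ denotes the sum of the eigenspaces of $\on{ad}A$ with positive eigenvalue. The parabolic subgroup attached to $A$ is $Z_G(A)\ltimes\exp\fg_{A>0}$. Let $P=L_P\ltimes N_P$ be attached to $A_P\in\fs$, and let $X=G/P$, with base point $o$. The form $\tr(BB')$ identifies $\fg$ with its dual. We write $\mu:T^*X\to\fg$ for the moment map, which is injective on each fiber.

Let $G$ act on $S$ by $g\cdot s=\theta(g)sg^{-1}$. For a subgroup $H$, put
\[\cY=H\bs X,\qquad\cY^-=H^-\bs X,\qquad\cZ=H\bs(S\times X).\]
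The maps $p(s,x)=x$ and $a(s,x)=sx$ are equivariant with respect to $\on{id}$ and $\theta$ respectively. They define a correspondence
\[\cY\xleftarrow{\ p\ }\cZ\xrightarrow{\ a\ }\cY^-.\]
Both maps are fibrations whose relative tangent bundle is pulled back from $S$, so $\omega_p\simeq\omega_a$. The element $s$ gives an isomorphism between the two resulting maps $\cZ\to G\bs X$, and hence between the two twistings. Define
\[R_!=a_\sharp p^*,\qquad R_*=a_*p^*.\]
Then $\bD R_!\bD\simeq R_*$. The involution $(s,x)\mapsto(s^{-1},sx)$ exchanges $p$ with $a$ and $H$ with $H^-$. So the right adjoint $p_*a^*$ of $R_!$ is the functor $R_*$ for $H^-$.

Part (2) below is well known for complex groups; see \cite{Ma} and \cite[Proposition 1.4.2]{CGY}. We include the usual contraction argument.

\begin{proposition}\label{radon}
\begin{enumerate}
\item The map $(p,a):\cZ\to\cY\times\cY^-$ is smooth, and $R_?\simeq c^*I_?$ for $?=!,*$.
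\item The functor $R_!$ is an equivalence. It commutes with forgetful functors and with the functors $\Av_*$.
\item For constructible $F$ we have $\mu(\sing(R_!F))\subset\theta\mu(\sing(F))$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $G$ act on $X\times X$ by $g(x,y)=(gx,\theta(g)y)$. The orbit $\Omega$ of $(o,o)$ is $G/L_P$. The map $\on{id}\times c$ carries it to the open orbit in $X\times X^-$. Since $G_c$ is transitive on $X$, we have $S\times X=G/(L_P)_c$. Thus $(p,a):S\times X\to\Omega$ is a fibration with contractible fiber $L_P/(L_P)_c$. Both claims follow. Note also that $\Omega$ is symmetric in the two factors.

(2) The functor $R_!$ and its right adjoint commute with forgetful functors by base change. So we may check that the unit and counit are invertible when $H=1$. Then $R_!$ is convolution with $j_!\cL$, where $j:\Omega\to X\times X$ is the inclusion and $\cL$ is a shifted twisted local system of rank one.

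Let $R'$ be convolution with the transpose of $j_*\cL^{-1}$. Write $j_x:\Omega_x\to X$ for the fiber of $\Omega$ over $x$. These fibers form a locally trivial family. Hence the kernel of $R'R_!$ has stalk
\[\Gamma_c(\Omega_x,\cL\otimes j_{x'*}\cL^{-1})\]
at $(x,x')$. By the Bruhat decomposition we may assume that $x=o$ and that $x'$ is fixed by the flow $e^{tA_P}$. This flow preserves $\Omega_{x'}$ and contracts $\Omega_o=\theta(N_P)o$ to $o$. By the contraction principle \cite[Proposition 3.7.5]{KS}, the stalk is the costalk of $\cL\otimes j_{x'*}\cL^{-1}$ at $o$.

This costalk vanishes unless $o\in\Omega_{x'}$, that is, unless $x'\in\Omega_o$. In that case $x'=o$, since $o$ is the only fixed point in $\Omega_o$, and the costalk has dimension one. So the kernel is a shifted local system of rank one on the diagonal. By symmetry the same holds for $R_!R'$, and $R_!$ is an equivalence. Commutation with $\Av_*$ follows by passing to right adjoints.

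(3) The kernel $j_!\cL$ is equivariant, so each $(\xi,\xi')$ in its singular support satisfies $\mu(\xi)+\theta\mu(\xi')=0$. In particular $\xi'=0$ forces $\xi=0$, so the tensor product with $p_1^*F$ is non-characteristic. Now apply \cite[Propositions 5.4.14 and 5.4.4]{KS}.
\end{proof}

\subsection{Adapted subgroups}
\begin{definition}
A subgroup $H\subset G$ is \emph{adapted} if there are a parabolic subgroup $L\ltimes N$, attached to an element of $\fs$, and a $\theta$-stable subgroup $J\subset L$ such that
\[N\subset H\subset JN\qquad\text{and}\qquad JN=H\cdot J_c.\]
We fix such data and put $\fq=\{Y\in\fs\cap\fl\mid\tr(Y\fj)=0\}$.
\end{definition}

\begin{example}
A $\theta$-stable subgroup $J$ is adapted, with $N=1$. So is a parabolic subgroup of $J$. The groups $JN$ are adapted, in particular $N$ and $LN$. If $H$ is adapted, so is $H^-$, with $N$ replaced by $N^-$.
\end{example}

Let $H$ be adapted. Then $H/H_c=JN/J_c$ is contractible, and $\tr(\fq\,\fh)=0$. Mostow's decomposition \cite{Mo2} is the diffeomorphism $J\times_{J_c}\fq\simeq S\cap L$. Combining it with the horospherical decomposition $N\times(S\cap L)\simeq S$ gives a diffeomorphism
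\begin{equation}\label{mostow}
H\times_{H_c}\fq\xrightarrow{\ \sim\ }S,\qquad(h,Y)\mapsto h\cdot e^{2Y}.
\end{equation}
Hence $\cZ\simeq H_c\bs(\exp\fq\times X)$. In other words, $R_!$ averages first over the set $\exp\fq$ and then over $H^-/H_c$.

The closed orbit $H\cdot1\subset S$ gives a closed substack $\cY_c=H_c\bs X$ of $\cZ$. On it, $p$ and $a$ restrict to the projections $\pi:\cY_c\to\cY$ and $\pi_-:\cY_c\to\cY^-$. We have $\omega_\pi\simeq\omega_{\pi_-}$ and
\[\Upsilon_!^{H^-\to H}=\pi_\sharp\pi_-^*,\qquad\Upsilon_*^{H^-\to H}=\pi_*\pi_-^*.\]
If $H$ is $\theta$-stable, both are the identity functor. We put $\varpi=\ell[d_X-d_{H_c}]$, so that $\pi^*\varpi=\omega_{\cY_c}$.

\subsection{Symmetric subgroups}
Let $\sigma$ be an involution of $G$ commuting with $\theta$, and let $H$ be an open subgroup of $G^\sigma$. Replacing the embedding of $G$ by $g\mapsto\on{diag}(g,\sigma g)$, we may assume that $\sigma$ preserves the trace form. Then $\fq=\fs^{-\sigma}$, and $H^a=H_c\exp\fq$ is an open subgroup of $G^{\sigma\theta}$. For a complex symmetric subgroup $H=K$ we have $H^a=G_\bR$.

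\begin{proposition}\label{matsuki}
We have $\Upsilon_?^{H^a\to H}\circ\Upsilon_?^{H\to H^a}\simeq R_?$ for $?=!,*$.
\end{proposition}
\begin{proof}
The Cartan decomposition of $H^a$ identifies $\cY_c\times_{H^a\bs X}\cY_c$ with $H_c\bs(\exp\fq\times X)$. By \eqref{mostow} this is $\cZ$, and the two projections followed by $\pi$ are $p$ and $a$. Now apply base change.
\end{proof}

\begin{remark}
The same holds with $H$ and $H^a$ exchanged. Since $R_!$ and $R_*$ are equivalences, so are the Matsuki functors. This reproves the theorem of \cite{MUV} without a Morse function on $X$.
\end{remark}

\section{Singular support and the null cone}
Throughout this section $H$ is adapted.

\begin{definition}
The \emph{null cone} of $H$ is
\[\cN_H=\fn+\bigcup_{A\in\fj\cap\fs}\fl_{A>0}.\]
A constructible complex $F$ on $H\bs X$ is \emph{null} if $\mu(\sing(F))\subset\cN_H$.
\end{definition}

We have $-\cN_H=\cN_H$ and $\theta\cN_H=\cN_{H^-}$. So $\bD$ preserves null complexes. By Proposition \ref{radon}(3), $R_!$ takes null complexes for $H$ to null complexes for $H^-$.

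\begin{lemma}\label{null}
If $H$ has finitely many orbits on $X$, then every constructible complex on $H\bs X$ is null.
\end{lemma}
\begin{proof}
For $B\in\fg$ put $\mu_B=\tr(\mu B)$. The singular support lies in the union $\Lambda$ of the conormal bundles of the orbits, which is the common zero set of the $\mu_B$ with $B\in\fh$. Since $\fn\subset\fh$, we have $\mu(\Lambda)\subset\fl+\fn$.

Let $f$ be a $J$-invariant homogeneous polynomial on $\fl$ of positive degree. Extend it to $\fg=\theta\fn\oplus\fl\oplus\fn$ by projection, and put $h=f\circ\mu$. The restriction of $f$ to $\fl+\fn$ is $JN$-invariant. So for $B\in\fh$ the Poisson bracket $\{h,\mu_B\}$ lies in the ideal generated by the $\mu_{B'}$ with $B'\in\fn$. Along a trajectory $\gamma$ of the Hamiltonian flow of $h$, the functions $\mu_B$ with $B\in\fh$ therefore satisfy a homogeneous linear differential equation. Hence $\gamma$ stays in $\Lambda$ if it starts there.

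The finitely many orbits are locally closed, so on some time interval such a $\gamma$ lies over a single orbit. There the Liouville form vanishes on $\dot\gamma$. By Euler's identity its value on $\dot\gamma$ is $\pm\deg(f)h(\gamma)$. As $h$ is constant along $\gamma$, we conclude that $h$ vanishes on $\Lambda$.

Thus all such $f$ vanish at the $\fl$-component $\nu$ of any point of $\mu(\Lambda)$. By the Hilbert-Mumford criterion over $\bR$ \cite[Corollary 4.3]{Ke}, some real one-parameter subgroup of the Zariski closure of $J$ contracts $\nu$ to $0$. Conjugating it inside its own parabolic subgroup, we may take its generator in $\fj\cap\fs$. So $\mu(\Lambda)\subset\cN_H$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{key}
Let $Y\in\fq$ and $\nu\in\cN_{H^-}$, and put $\zeta=e^{-Y}\nu e^Y$. If $\zeta+\zeta^*=\kappa Y$ with $\kappa\in\bR$, then $\kappa Y=0$.
\end{lemma}
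\begin{proof}
Suppose that $\kappa\ne0$. Taking $\fl$-components, we may assume that $\nu\in\fl_{A>0}$ with $A\in\fj\cap\fs$. Let $\alpha_0<\dots<\alpha_m$ be the eigenvalues of $A$ on $\bR^n$. Let $V_i$ be the sum of the eigenspaces with eigenvalue at least $\alpha_i$, and put $V_{m+1}=0$. Then $\nu V_i\subset V_{i+1}$.

Let $\Pi_i(t)$ be the orthogonal projection onto $e^{-tY}V_i$. We have $A=\sum_i\beta_i\Pi_i(0)$, where $\beta_0=\alpha_0$ and $\beta_i=\alpha_i-\alpha_{i-1}>0$ for $i\ge1$. Consider
\[\psi(t)=\sum_i\beta_i\tr\big(Y\Pi_i(t)\big).\]
First, $\psi(0)=\tr(YA)=0$, because $Y\in\fq$. Second, $\zeta$ preserves each $e^{-Y}V_i$ and is nilpotent. So $\tr(\zeta\Pi_i(1))=0$, and by transposition $\tr(\zeta^*\Pi_i(1))=0$. Since $Y=(\zeta+\zeta^*)/\kappa$, we get $\psi(1)=0$.

On the other hand $\dot\Pi_i=-(1-\Pi_i)Y\Pi_i-\Pi_iY(1-\Pi_i)$ and $\Pi_0=1$. In terms of the Hilbert-Schmidt norm, this gives
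\[\psi'(t)=-2\sum_{i\ge1}\beta_i\,\big\|(1-\Pi_i(t))\,Y\,\Pi_i(t)\big\|^2\le0.\]
Hence $\psi'$ vanishes on $[0,1]$, and $Y$ preserves every $V_i$. Being symmetric, $Y$ is block diagonal for the eigenspace decomposition of $A$. It also follows that $\zeta V_i\subset V_{i+1}$, so the diagonal blocks of $\zeta+\zeta^*$ vanish. Therefore $Y=0$.
\end{proof}

At a point $s=r^2$ with $r\in S$, we write tangent vectors to $S$ as $rZr$ with $Z\in\fs$. We call a covector at $s$ \emph{null} if it has the form
\[rZr\longmapsto\tr(r^{-1}\nu r\,Z),\qquad\nu\in\cN_{H^-}.\]

\begin{proposition}\label{morse}
Let $T$ be a manifold with trivial $H$-action, and let $q:S\times T\to T$ be the projection. Let $\cM$ be a bounded $H$-equivariant complex on $S\times T$. Suppose that the $S$-component of every covector in $\sing(\cM)$ is null. Then the restriction map
\[q_*\cM\longrightarrow q_*\big(\cM|_{(H\cdot1)\times T}\big)\]
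is an isomorphism.
\end{proposition}
\begin{proof}
This proof takes place in the derived category of all sheaves. By \eqref{mostow}, a smooth section of $H\to H/H_c$ through $1$ identifies $S$ with $(H/H_c)\times\fq$. By equivariance, $\cM$ is the pullback of its restriction $\cM_0$ to $\fq\times T$. Since $H/H_c$ is contractible, we must show that $q_*\cM_0\to\cM_0|_{Y=0}$ is an isomorphism.

Define $\phi(h\cdot e^{2Y})=\tr(Y^2)$. We claim that $d\phi$ at $e^{2Y}$ is $rZr\mapsto\tr(YZ)$, where $r=e^Y$. Along $\exp\fq$ this follows from $\phi(s)=\frac14\tr((\log s)^2)$. On the vector $B^*s+sB$ tangent to the $H$-orbit, with $B\in\fh$, the stated form has the value $2\tr(YB)=0$. This proves the claim.

The function $\phi$ is proper on $\fq$. Let $\cM_1=(\phi\times\on{id})_*\cM_0$, a complex on $\bR\times T$. Let $\tau\,dt$ be the $\bR$-component of a covector in $\sing(\cM_1)$ at a point with $t>0$. By \cite[Propositions 5.4.4 and 5.4.5]{KS}, $\tau\,d\phi$ is a null covector at some point $e^{2Y}$ with $0\ne Y\in\fq$. This means that $\zeta+\zeta^*=2\tau Y$, with $\zeta$ as in Lemma \ref{key}. Hence $\tau=0$.

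By \cite[Proposition 5.4.5]{KS}, the restriction of $\cM_1$ to $(0,\infty)\times T$ is therefore pulled back from $T$. Its extension by zero to $[0,\infty)\times T$ then has zero direct image on $T$. So the direct image of $\cM_1$ on $T$ is $\cM_1|_{t=0}=\cM_0|_{Y=0}$.
\end{proof}

\section{Main results}
\subsection{}
For an adapted subgroup $H$, consider the endofunctors of $\Shv(\cY)$
\[\Phi=\varpi^{-1}\otimes\Upsilon_!^{H^-\to H}\circ R_!,\qquad\Psi=\varpi\otimes\Upsilon_*^{H^-\to H}\circ R_*\simeq\bD\Phi\bD.\]

\begin{thm}\label{main}
Let $H\subset G$ be adapted.
\begin{enumerate}
\item For null $F$ and compact $E$ there are natural isomorphisms
\[\PsId_\cY(F)\simeq\Phi(F),\qquad\Hom(F,E)^*\simeq\Hom(E,\Psi(F)).\]
\item If $H$ has finitely many orbits on $X$, then $\PsId_\cY\simeq\Phi$ and $\Se_\cY\simeq\Psi$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (2) follows from part (1) and Lemma \ref{null}. For (1), let $\cT$ be $\pt$ or $\cY$, and let $\cQ$ be a constructible complex on $\cY\times\cT$. We will construct a natural isomorphism
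\begin{equation}\label{pairing}
(p_2)_\ren(\cQ\otimes^!p_1^!F)\simeq(p_2)_!(\cQ\otimes p_1^*\Phi(F)).
\end{equation}
We use the same letter for a map and for its product with $\cT$, and we omit $p_1^*$.

\emph{Step 1.} Put $F'=R_!F$. This is a null complex on $\cY^-$, and $F\simeq p_*a^*F'$ by Proposition \ref{radon}. Base change and the projection formula give
\[\cQ\otimes^!p_1^!F\simeq p_*(p^!\cQ\otimes^!p_1^!a^*F').\]
The map $m:\cZ\times\cT\to\cY\times\cT\times\cY^-$ induced by $(p,a)$ is smooth, with $\omega_m=\omega_a\otimes p^*\omega_\cY^{-1}$. The complex in parentheses is $m^!(\cQ\boxtimes F')\otimes\omega_a^{-1}$. Hence
\[\cQ\otimes^!p_1^!F\simeq p_*\cK,\qquad\text{where }\cK=p^*(\cQ\otimes\omega_\cY^{-1})\otimes a^*F'.\]
Restricting $\cK$ to the closed substack $\cY_c\times\cT$ gives a natural map
\begin{equation}\label{res}
\cQ\otimes^!p_1^!F\longrightarrow\pi_*\big(\pi^*(\cQ\otimes\omega_\cY^{-1})\otimes\pi_-^*F'\big).
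\end{equation}

\emph{Step 2.} We claim that \eqref{res} becomes invertible after direct image along the representable map $\cY\times\cT\to(H\bs\pt)\times\cT$. We check this after pullback to the atlas $T$ of the target, where $T=\pt$ or $X$. The question is local on $T$, so the twisting along $T$ plays no role.

Let $\cM$ be the direct image of $\cK$ under the proper map $S\times X\times T\to S\times T$. It is $H$-equivariant. By proper base change, the map in question is the restriction map of Proposition \ref{morse}, so it remains to check the hypothesis there.

The complex $\cK$ is the pullback of an external product under the submersion $(s,x,t)\mapsto(x,t,sx)$. The derivative of this map in the direction $rZr$ is $(0,0,(rZr^{-1})\cdot sx)$. So the $S$-component of a covector in $\sing(\cK)$ is
\[rZr\longmapsto\tr(\mu(\xi)\,rZr^{-1})=\tr(r^{-1}\mu(\xi)r\,Z)\qquad\text{for some }\xi\in\sing(F').\]
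This covector is null because $F'$ is null. The same then holds for $\cM$, by \cite[Proposition 5.4.4]{KS}. This proves the claim.

\emph{Step 3.} The map $p_2$ factors through $(H\bs\pt)\times\cT$, so $(p_2)_\ren$ takes \eqref{res} to an isomorphism. By \eqref{ren} we have $(p_2)_\ren\pi_*\simeq(p_2)_!\pi_!$. The projection formula then gives
\[(p_2)_\ren(\cQ\otimes^!p_1^!F)\simeq(p_2)_!\big(\cQ\otimes\omega_\cY^{-1}\otimes\pi_!\pi_-^*F'\big).\]
Since $\omega_\pi=\pi^*(\varpi\otimes\omega_\cY^{-1})$, we have $\omega_\cY^{-1}\otimes\pi_!\pi_-^*F'\simeq\varpi^{-1}\otimes\pi_\sharp\pi_-^*F'=\Phi(F)$. This proves \eqref{pairing}.

\emph{Step 4.} Taking $\cT=\cY$ and $\cQ=\Delta_!\bC$ in \eqref{pairing} gives $\PsId_\cY(F)\simeq\Phi(F)$.

Now take $\cT=\pt$ and $\cQ=\bD E$. The complex $\bD E\otimes^!F=\bD(E\otimes\bD F)$ is compact, so the left side of \eqref{pairing} is $\Hom(E,F)$. The dual of the right side is $\Hom(\Phi(F),E)$. Applying this to $\bD E$ and $\bD F$, we get
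\[\Hom(F,E)^*=\Hom(\bD E,\bD F)^*\simeq\Hom(\Phi\bD F,\bD E)=\Hom(E,\Psi(F)).\qedhere\]
\end{proof}

For $\theta$-stable $H$ we have $\Upsilon_?^{H^-\to H}=\on{Id}$, and Theorem \ref{intro main} follows. Proposition \ref{matsuki} then gives \eqref{chen}. If $H=LN$ is parabolic, then $\fq=0$ and $R_!=\Upsilon_!^{H\to H^-}$, which recovers the parabolic case of \cite[Theorem 6.1]{C}.

\begin{corollary}\label{square}
Let $H$ be $\theta$-stable with finitely many orbits on $X$, and let $I_!^-$ be the long intertwining functor from $X^-$ to $X$. Then $\PsId_\cY^2\simeq I_!^-I_![-2d_X+2d_{H_c}]$.
\end{corollary}
\begin{proof}
The local systems $p^*\ell$ and $a^*\ell$ agree on $\cY_c$. They therefore agree on $\cZ$, since $p$ and $\pi$ have contractible fibers. So $R_!$ commutes with $\ell\otimes-$, and $\PsId_\cY^2\simeq R_!^2[-2d_X+2d_{H_c}]$. The map $c\times c^{-1}$ carries the open orbit of $X\times X^-$ to that of $X^-\times X$. Hence $c^*I_!c^*\simeq I_!^-$ and $R_!^2\simeq I_!^-I_!$.
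\end{proof}

\subsection{Second adjointness}\label{second}
We use the notation of Theorem \ref{intro second}, and choose $\theta$ commuting with $\sigma$. After conjugating $Q$ by $K$, we may assume that $Q$ is attached to a generic element of a maximal abelian subspace $\fa\subset\fs^{-\sigma}$. Then $\theta(N)=N^-$ and $\fm=\fm_K\oplus\fa_\bC$. Put $U=(M_K)_c$.

\begin{proof}[Proof of Theorem \ref{intro second}]
Let $E$ be a constructible complex on $M_KN\bs X$. We use the same letter for its restriction to $U\bs X$. Since $M_K$ contains $[M,M]$, it is transitive on the flag manifold of $M$. So the orbits of $M_KN$ on $X$ are the $Q$-orbits.

We first show that $R_!E\simeq\Av_!^{N^-}E$. The group $M_KN$ is adapted with $\fq=\fa$, so its correspondence $\cZ$ is $U\bs(\exp\fa\times X)$. In the coordinates $(s,y)=(s,sx)$, the map $p$ is $s^{-1}y$, and $a$ is the projection $\on{pr}$ to $y$ followed by $\pi_-$. As $\exp\fa$ preserves the orbits, $p^*E$ is locally constant along the contractible fibers of $\on{pr}$. Restricting to $s=1$ identifies it with $\on{pr}^*\pi^*E$. Hence
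\[R_!E\simeq(\pi_-)_\sharp\pi^*E=\Av_!^{N^-}E.\]

Next let $f:U\bs X\to K\bs X$ be the projection. As $M_K/U$ is contractible, $f_*$ and $f_\sharp$ compute $\Av_*^{K/M_K}$ and $\Av_!^{K/M_K}$ on $M_K$-equivariant complexes. Since $\fk+\on{Lie}Q=\fg$, the $K$-orbits are transversal to the $Q$-orbits. So Lemma \ref{transversal} applies to $E$.

The fiber of $U\bs X\to K_c\bs X$ has real dimension $\dim_\bC N$ and orientation character $\epsilon$. Therefore $\omega_{U\bs X}\simeq f^*\varpi\otimes\epsilon[\dim_\bC N]$, and the lemma gives
\[\varpi\otimes\PsId_{K\bs X}(f_*E)\simeq f_\sharp(E\otimes\epsilon)[-\dim_\bC N].\]
By Theorem \ref{main} for $K$, the left side is $R_!f_*E$. By Proposition \ref{radon}(2), this is $f_*R_!E\simeq f_*\Av_!^{N^-}E$.
\end{proof}

\begin{remark}\label{modules}
The conjecture is stated in \cite{GY} for $\fg$-modules with a central character $\chi$. All the groups involved have finitely many orbits on $X$. So the Riemann-Hilbert correspondence, used as in \cite[Section 1.2]{C}, transfers the theorem to twisted $D$-modules. For every $\chi$, derived localization is fully faithful and $G$-equivariant, and it has a continuous $G$-equivariant right adjoint. It therefore commutes with both kinds of averaging, and the isomorphism passes to $\fg$-modules.
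\end{remark}

\subsection{Limits of the formula}
In this subsection the twisting is trivial.

\begin{proposition}\label{infinite}
If $H$ has infinitely many orbits on $X$, then $\Se_\cY$ takes some compact object to a non-constructible one. In particular, an adapted subgroup satisfies $\Se_\cY\simeq\Psi$ for the trivial twisting if and only if it has finitely many orbits.
\end{proposition}
\begin{proof}
For some $k$, the union of the $k$-dimensional orbits has dimension greater than $k$. Let $V$ be its smooth locus of top dimension. It is $H$-stable, and each orbit in $V$ is closed in $V$. Fix $x\in V$, and write $\iota_y:\pt\to\cY$ for the map given by a point $y$. Put $F=\Se_\cY(\iota_{x!}\bC)$, so that $\Hom(E,F)=(\iota_x^!E)^*$.

Taking $E=\iota_{y!}\bC$ shows that $\iota_y^!F=0$ for all $y\in V\smallsetminus Hx$. Suppose that $F$ is constructible. Then $j^!F=0$, where $j$ is the inclusion of $V\smallsetminus Hx$, and so $\iota_x^!j_!\bC=0$. But up to shift, $\iota_x^!j_!\bC$ is the cone of a map $\bC[-d_V]\to\bC[-k]$. This is nonzero because $d_V>k$.
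\end{proof}

Now let $G=\on{PGL}_2(\bC)^3$ and $X=(\bP^1)^3$, and let
\[H=\{(x_i)\mapsto(tx_i+b_i)\mid t\in\bC^\times,\ b_1+b_2+b_3=0\}.\]
This group has two orbits on $\bC^3$ and seven on its complement, so it is spherical. Formula \eqref{general} makes sense for every $\theta$ such that $H_c$ is a maximal compact subgroup of $H$.

\begin{proposition}\label{counter}
For no such $\theta$ is $\PsId_\cY$ isomorphic to a shift of $\Upsilon_!^{H^-\to H}\circ R_!$.
\end{proposition}
\begin{proof}
Conjugate $\theta$ by an element of $H$ and rescale the coordinates. We may then assume that $\theta$ is the standard involution, and that $H$ is defined by $\sum a_ib_i=0$ for some $a_i>0$. Thus $c(x)=(-1/\bar x_i)_i$, and $\Omega=\{(x,y)\mid y_i\ne c(x)_i\text{ for all }i\}$.

Let $D\subset X$ be the closure of the plane $\sum a_ix_i=0$, and put $D^-=c(D)$. These surfaces are stable under $H$ and $H^-$ respectively. The surface $D$ is the union of the plane and the locus where at least two coordinates are $\infty$. Its only singularity is an ordinary double point at $(\infty,\infty,\infty)$. So $\bC_D$ is self-dual up to shift.

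Suppose that the isomorphism holds. Since $\PsId_\cY$ is inverse to $\Se_\cY$ (\cite[Theorem 2.1.5]{GY}, \cite[Corollary 3.4.7]{A2}), for compact $E$ we get, up to shift,
\begin{equation}\label{test}
\Hom(E,R_*\bC_{D^-})^*\simeq\Hom(\Upsilon_!^{H^-\to H}\bC_{D^-},E).
\end{equation}
Let $u:X\to\cY_c$ be the atlas, which is proper. The complex $u_*\bC_D$ is the tensor product of $\bC_D$ with a complex pulled back from $H_c\bs\pt$, so it is of the form $\pi^*E$. The object $E\simeq\pi_\sharp u_!\bC_D$ is compact.

For this $E$, both Hom complexes in \eqref{test} are computed on $X$, up to shift. They are $\Hom_X(\bC_D,R_*\bC_{D^-})$ and $\Hom_X(\bC_{D^-},\bC_D)$. By self-duality of $\bC_D$, we obtain
\[\dim H^*(W)=\dim H^*(D\cap D^-),\]
where
\[W=\Omega\cap(D\times D^-)\simeq\{(y,z)\in D\times D\mid y_i\ne z_i\text{ for all }i\}.\]

The surface $D^-$ is the closure of $\sum a_i/x_i=0$. So $D\cap D^-$ consists of $(0,0,0)$, $(\infty,\infty,\infty)$, and one copy of $\bC^\times$ for each intersection point of a line with a smooth conic. It is a sphere, or two spheres glued at two points. Thus $\dim H^*(D\cap D^-)\le4$.

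On the other hand, $D$ is the disjoint union of a plane, three affine lines and a point. For $(y,z)\in W$, at least one of $y,z$ lies in the plane. Writing $q$ for the class of the affine line, the class of $W$ in the Grothendieck ring of varieties is
\[q^2(q-1)(q-2)+6q^2(q-1)+2q^2=q^4+3q^3-2q^2.\]
The weight filtration gives $\dim H_c^*(W)\ge1+3+2=6$. Since $W$ is rationally smooth, $\dim H^*(W)\ge6$ as well. This is a contradiction.
\end{proof}

\end{document}
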